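\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wc}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Nowhere Smooth Solutions of the Faddeev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Euler--Lagrange equations of the Faddeev and Skyrme energies have Lipschitz solutions which are not $C^1$ on any open set. We also prove an $h$-principle for the Faddeev equation in the energy space. It gives continuous, nowhere H\"older continuous weak solutions on $\R^3$ of every Hopf degree, which can be required either to have a prescribed link as a fibre, or to have any prescribed energy above the infimum over smooth maps.
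\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a map from a domain of $\R^3$ to $S^2$, and set
\[
D(u)=(u\cdot\partial_2u\times\partial_3u,\ u\cdot\partial_3u\times\partial_1u,\ u\cdot\partial_1u\times\partial_2u).
\]
After a choice of the unit of length, the Faddeev energy \cite{FN} is
\[
E(u)=\int |\nabla u|^2+|D(u)|^2\,dx .
\]
Its Euler--Lagrange equation is the system of conservation laws
\begin{equation}\label{EL}
\dv J^a(u)=0,\qquad J^a(u)=(u\times\nabla u)^a+\nabla u^a\times D(u),\qquad a=1,2,3 .
\end{equation}
If $E(u)<\infty$, then $J(u)$ is locally integrable. We call $u$ a \emph{weak solution} if it has finite energy and \eqref{EL} holds in the sense of distributions.

Denote by $X_d$ the class of maps on $\R^3$ with finite energy and Hopf degree $d$, and by $H_d$ the subclass of smooth maps which are constant near infinity. In \cite{LY}, Lin and Yang found minimizers in $X_d$ for infinitely many $d$. Giaquinta, Hong and Yin \cite{GHY} added a small multiple of $\int|\nabla u|^4$ to the energy, and showed in this way that for $d=\pm1$ the number
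\[
m_d=\inf_{u\in H_d}E(u)
\]
is the minimum of the relaxed Faddeev energy. Their motivation was that the minimizers of Lin and Yang are not known to be smooth, so that $m_d$ might exceed $\inf_{X_d}E$. When the domain is a small round three-sphere and $d=1$, the minimizer has been identified as the Hopf map \cite{GLZ,WZ}.

It is natural to ask what regularity follows from the equation. For harmonic maps, Rivi\`ere \cite{R} used the relaxed energy of Bethuel, Brezis and Coron \cite{BBC} to construct everywhere discontinuous weak solutions, and Ziener \cite{Zi} recently found a nonconstant one with constant boundary values. However, every continuous weakly harmonic map is smooth. The singularities in these constructions come from point defects of nonzero degree, and such defects have infinite Faddeev energy. One might therefore expect \eqref{EL} to behave better than the harmonic map equation. Our first result shows that it does not even have partial regularity for Lipschitz solutions.

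\begin{thm}\label{thm:lip}
There are a ball $\mathbb B\subset\R^3$ and a smooth map $u_0:\overline{\mathbb B}\to S^2$ such that \eqref{EL} has uncountably many Lipschitz weak solutions in $\mathbb B$ which equal $u_0$ on $\partial\mathbb B$ and are not $C^1$ on any open subset of $\mathbb B$. The map $u_0$ is not a solution, but it is the uniform limit of a uniformly Lipschitz sequence of such solutions. Regarded as maps into an equator of $S^3$, these solutions also solve the Euler--Lagrange equation of the Skyrme energy.
\end{thm}

Nowhere $C^1$ Lipschitz critical points were constructed by M\"uller and \v Sver\'ak \cite{MS} for a quasiconvex integrand, and by Sz\'ekelyhidi \cite{Sz} for a polyconvex one. In both papers the integrand is designed to fit a given configuration of matrices. For a prescribed integrand no such configuration need exist; for instance, Lipschitz weak solutions of the minimal surface system in two variables are smooth \cite{HMT}. We know of no earlier example for the Faddeev or Skyrme energy.

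In the second part of the paper we give up the gradient bound and work on all of $\R^3$. The model was proposed in order to describe knotted solitons, the knot being the preimage of the point opposite to the value at infinity. We show that weak solutions realize every knot in every Hopf class.

\begin{thm}\label{thm:knots}
Let $d\in\mathbb Z$.

\textup{(i)} Let $L$ be a nonempty smooth link in a ball $\mathbb B$ and let $p\in S^2$. There is a continuous weak solution $v\in X_d$ with $v=p$ outside $\mathbb B$ and $v^{-1}(-p)=L$.

\textup{(ii)} For every $e>m_d$ there is a continuous weak solution $v\in X_d$ with $E(v)=e$ which is not H\"older continuous on any open subset of $\R^3$.
\end{thm}

Both statements follow from an $h$-principle. As in \cite{GHY}, let $M$ be the class of maps $u:\R^3\to S^2$ with $\nabla u\in L^2\cap L^4$, and let $M_d=M\cap X_d$. For a triple $R=(R^1,R^2,R^3)$ of vector fields we write $u\cdot R=\sum_a u^aR^a$.

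\begin{thm}\label{thm:h}
There is an absolute constant $C_0$ with the following property. Let $u\in M_d$, let $\Omega\subset\R^3$ be a nonempty open set, and suppose that $R\in L^1(\R^3)$ vanishes outside $\Omega$ and satisfies
\[
u\cdot R=0,\qquad \dv\,(J(u)+R)=0\quad\text{in }\R^3 .
\]
Then for every continuous function $\eps:\Omega\to(0,1]$ and every $e>E(u)+C_0\|R\|_{L^1}$ there is a continuous weak solution $v\in X_d$ such that
\[
E(v)=e,\qquad |v-u|<\eps\ \text{ in }\Omega,\qquad v=u\ \text{ outside }\Omega,
\]
and $v$ is not H\"older continuous on any open subset of $\Omega$.
\end{thm}

We do not settle whether minimizers are smooth, nor whether $m_d=\inf_{X_d}E$. Theorem \ref{thm:lip} shows that a local proof of smoothness must use more than the Euler--Lagrange equation, even if a gradient bound is known. We also point out a difference between the two parts. The maps of Theorem \ref{thm:lip} are critical for all variations in the target. Theorems \ref{thm:knots} and \ref{thm:h} concern the distributional equation \eqref{EL}, which is a weaker condition for maps that merely have finite energy; see Remark \ref{rem:weak}.

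Our proofs use convex integration. For Theorem \ref{thm:lip} the main task is to find closed chains of laminations, which take the place of the $T_N$ configurations of \cite{MS,Sz}. We look for them where one singular value of $\nabla u$ is very large. There the equation is almost degenerate in one direction, and laminations close to that direction move three of the eleven variables freely. The remaining eight are controlled by an explicit computation. We then apply the Baire category method in the form of \cite{K,DS}.

For Theorem \ref{thm:h} we concentrate the error on thin tubes, following the Mikado constructions of \cite{DaS,MoS}. In each tube one component of the map oscillates rapidly and acts as a large conductivity for the other. This is close in spirit to Zhikov's examples \cite{Zh} for degenerate linear equations. The approximation method of \cite{GHY} supplies the initial map for Theorem \ref{thm:knots}(ii).

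\section{Basic set up for the Faddeev equation}

Divergence and curl act on each member of a triple of vector fields. For $b,n\in\R^3$, the triple $b\otimes n$ is $(b^1n,b^2n,b^3n)$. We write $\Pi(y)=y/|y|$.

Let $\xi\in C_c^\infty(\R^3,\R^3)$ and let $u_t$ solve $\partial_tu_t=\xi\times u_t$ with initial value $u$. At $t=0$,
\[
\partial_t|\nabla u_t|^2=2\sum_a\nabla\xi^a\cdot(u\times\nabla u)^a,\qquad
\partial_tD(u_t)=\sum_a\nabla\xi^a\times\nabla u^a ,
\]
and hence
\begin{equation}\label{var}
\frac d{dt}\Big|_{t=0}E(u_t)=2\int\sum_a\nabla\xi^a\cdot J^a(u)\,dx .
\end{equation}
If $u$ is Lipschitz, both \eqref{var} and the weak form of \eqref{EL} extend to Lipschitz $\xi$. Every tangent field $V$ along $u$ equals $\xi\times u$ with $\xi=u\times V$. So a Lipschitz weak solution is critical for all compactly supported Lipschitz variations in the target.

The Skyrme energy of a map $U$ into $S^3$ is $\int|\nabla U|^2+\sum_{k<l}|\partial_kU\wedge\partial_lU|^2$. It coincides with $E$ on maps into an equator, and its first variation normal to the equator vanishes by reflection symmetry. This reduces the last statement of Theorem \ref{thm:lip} to the others.

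Fix a smooth orthonormal frame $f_1(y),f_2(y)$ with $f_1\times f_2=y$ on the open upper hemisphere $S^2_+$. If $u$ has values in $S^2_+$ and $T$ is a triple of vector fields with $u\cdot T=0$, write
\[
\nabla u=f_1\otimes X_1+f_2\otimes X_2,\qquad T=f_2\otimes Y_1-f_1\otimes Y_2 ,
\]
with the frame evaluated at $u$. We call $Z=(X,Y)=(X_1,X_2,Y_1,Y_2)\in\R^{12}$ the \emph{state} of $(u,T)$. We have $D(u)=D:=X_1\times X_2$, and $T=J(u)$ if and only if $Z$ lies in
\[
K=\{Y=F(X)\},\qquad F(X)=(X_1+X_2\times D,\ X_2+D\times X_1).
\]
A smooth pair $(u,T)$ as above is \emph{admissible} if $\dv T=0$. Taking the divergence of $u\cdot T=0$, we see that the state of an admissible pair lies in
\[
\Sigma=\{X_1\cdot Y_2=X_2\cdot Y_1\}\supset K .
\]

Finally, we recall some facts on the Hopf degree. It is given by $Q(u)=\mathcal Q(D(u))$, where
\[
\mathcal Q(D)=\frac1{16\pi^2}\int_{\R^3}D\cdot\curl\Big(\frac1{4\pi|x|}*D\Big)\,dx .
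\]
By the Hardy--Littlewood--Sobolev inequality, $\mathcal Q$ is a bounded quadratic form on $L^{3/2}$. By \cite[Theorem 3.1 and Corollary 3.2]{GHY}, smooth maps which are constant near infinity are dense in $M$ for the convergence of gradients in $L^2\cap L^4$, and $Q$ is integer valued on $M$. In particular $m_d=\inf_{M_d}E$. If $u,u'\in M$ agree outside a compact set and $|u-u'|\le1$, then $Q(u)=Q(u')$, since $Q$ is continuous along $\Pi((1-t)u+tu')$.

\section{Closed chains of laminations}

Let $n$ be a unit vector. An \emph{$n$-direction} is a vector $(a_1n,a_2n,C_1,C_2)\in\R^{12}$ with $C_1\cdot n=C_2\cdot n=0$. Along an $n$-direction, $n\cdot D$ is constant and $X_1\cdot Y_2-X_2\cdot Y_1$ is affine.

It follows from \eqref{sys} below that for each $Z$ there is exactly one point $\pi_n(Z)\in K$ such that $\pi_n(Z)-Z$ is an $n$-direction, and that this point depends continuously on $(n,Z)$. For $\tau>-1$ put
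\[
g_{n,\tau}(Z)=Z+\tau\,(Z-\pi_n(Z)).
\]
Since $\pi_n\circ g_{n,\tau}=\pi_n$, the map $g_{n,\tau}$ is a homeomorphism with inverse $g_{n,\tau'}$, where $(1+\tau)(1+\tau')=1$. It fixes $K$ pointwise and preserves $\Sigma$. For $\tau>0$ we call it a \emph{move}. In that case $Z$ is a convex combination of $g_{n,\tau}(Z)$ and a point of $K$.

\begin{prop}\label{prop:chain}
There are finitely many nonempty, bounded, relatively open sets $W_i\subset\Sigma$, unit vectors $n_i$ and numbers $\tau_i>0$ such that, for each $i$,
\[
g_{n_i,\tau_i}(\overline{W_i})\subset\bigcup_jW_j ,
\]
and at every $Z\in\overline{W_i}$ we have $n_i\cdot D\ne0$ and the $X$-components of $Z$ and $\pi_{n_i}(Z)$ are different.
\end{prop}

The proof occupies the rest of this section. For $\lambda>0$ put $\kappa=\lambda^{-2}$, and introduce coordinates $(A,P,R_1,R_2)$ on $\R^{12}$ by
\[
X_1=\lambda A,\qquad X_2=P,\qquad Y-F(X)=(\lambda R_1,\lambda^2R_2).
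\]
With $B=A\times P$ we have
\[
F(X)=\big(\lambda(A+P\times B),\ \lambda^2(\kappa P+B\times A)\big),
\]
and $\Sigma$ becomes $\Sigma_\kappa=\{A\cdot R_2=\kappa P\cdot R_1\}$.

Let the subscript $T$ denote projection onto $n^\perp$. If $(A,P)$ is replaced by $(A+a_1n,P+a_2n)$, then $B$ changes by $n\times w$, where $w=(a_1P-a_2A)_T$. The point of $K$ over the new pair differs from $Z$ by an $n$-direction if and only if
\begin{equation}\label{sys}
a_1+P\cdot w=R_1\cdot n,\qquad \kappa a_2-A\cdot w=R_2\cdot n,\qquad w=(a_1P-a_2A)_T .
\end{equation}
This is a linear system for $(a_1,a_2)$ with the positive definite quadratic form $a_1^2+\kappa a_2^2+|w|^2$, so it has a unique solution.

Along the line $(A+ta_1n,P+ta_2n)$ the vectors $P\times B$ and $B\times A$ are quadratic polynomials in $t$, with leading coefficients $-a_2w$ and $a_1w$. Therefore $g_{n,\tau}$ is given by
\begin{equation}\label{move}
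\begin{aligned}
A&\mapsto A-\tau a_1n,&\qquad R_1&\mapsto(1+\tau)(R_1+\tau a_2w),\\
P&\mapsto P-\tau a_2n,&\qquad R_2&\mapsto(1+\tau)(R_2-\tau a_1w).
\end{aligned}
\end{equation}
These formulas extend continuously to $\kappa=0$ at all states with $n\times A\neq0$, and the resulting moves preserve $\Sigma_0$. We study this limit first.

Put $S=A\cdot R_1$, and write $R_{ij}$ for the components of $R_i$. Where $A_1\ne0$, the functions
\[
z=(A_1,B_3,S,R_{22};\,A_2,A_3,B_2,R_{23}),\qquad y=(P_1,R_{12},R_{13})
\]
together with $A\cdot R_2$ are coordinates on $\R^{12}$. Thus $(z,y)$ are coordinates on each $\Sigma_\kappa$. A level set of $z$ in $\Sigma_0$ will be called a \emph{leaf}. On a leaf $A$, $B$, $S$ and $R_2$ are constant. The leaf is a three-dimensional affine space, in which $P$ varies parallel to $A$ and $R_1$ varies orthogonally to $A$. Let $z_*$ be the value of $z$ for which
\[
A=e_1,\qquad B=e_3,\qquad S=3,\qquad R_2=e_2 .
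\]

\begin{lem}\label{lem:leaf}
Let $\kappa=0$ and let $z$ be close to $z_*$. There are linearly independent vectors $V_1,V_2,V_3$, parallel to the leaf over $z$, such that for every $Z$ in this leaf, every $j$ and every $t\ne0$, the point $Z+tV_j$ is a limit of images of $Z$ under single moves.
\end{lem}

\begin{proof}
Let $\hat A=A/|A|$, let $\nu\perp A$ be a unit vector, and for small $\theta\neq0$ put
\[
n=\cos\theta\,\hat A+\sin\theta\,\nu,\qquad \nu_\theta=-\sin\theta\,\hat A+\cos\theta\,\nu .
\]
Then $A_T=-|A|\sin\theta\,\nu_\theta$ and $R_2\cdot n=\sin\theta\,R_2\cdot\nu$. In terms of $\alpha=a_2|A|\sin\theta$, system \eqref{sys} reads
\[
a_1+P\cdot w=R_1\cdot n,\qquad \nu_\theta\cdot w=\frac{R_2\cdot\nu}{|A|},\qquad w=a_1P_T+\alpha\nu_\theta .
\]
As $\theta\to0$ it tends to
\begin{equation}\label{lim}
a_1+P_\perp\cdot w=\frac S{|A|},\qquad \nu\cdot w=\frac{R_2\cdot\nu}{|A|},\qquad w=a_1P_\perp+\alpha\nu ,
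\end{equation}
where $P_\perp=B\times A/|A|^2$. The quadratic form of this system for $(a_1,\alpha)$ is $a_1^2+|w|^2$, which is positive definite. Hence the solutions converge to the solution of \eqref{lim}, and the latter is constant on the leaf.

Let $\theta\to0$ with the sign of $t$, and take $\tau=t|A|\sin\theta>0$. By \eqref{move}, the points $g_{n,\tau}(Z)$ converge to
\[
(A,\ P-t\alpha\hat A,\ R_1+t\alpha w,\ R_2).
\]
It remains to find three choices of $\nu$ for which the vectors $\alpha(-\hat A,w)$ are independent. By continuity it suffices to do so at $z_*$, where $P_\perp=e_2$. There \eqref{lim} gives
\[
\begin{aligned}
\nu&=e_2:& a_1&=2,& \alpha&=-1,& w&=e_2,\\
\nu&=\tfrac1{\sqrt2}(e_2\pm e_3):\quad& a_1&=\tfrac53,\quad& \alpha&=-\tfrac{\sqrt2}3,\quad& w&=\tfrac13(4e_2\mp e_3).
\end{aligned}
\]
The three points $w$ are not collinear, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:base}
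Let $\kappa=0$ and let $z\neq z_*$ be close to $z_*$. There are a point in the leaf over $z$ and a move which strictly decreases $|z-z_*|$ at this point.
\end{lem}

\begin{proof}
By \eqref{move} and \eqref{sys}, the derivatives with respect to $\tau$ at $\tau=0$ are
\begin{equation}\label{vel}
\dot A=-a_1n,\qquad \dot B=-n\times w,\qquad \dot S=S-a_1^2-|w|^2,\qquad \dot R_2=R_2-a_1w .
\end{equation}
Given $n$ not parallel to $A$, any value $a_1=a$ occurs at some point of the leaf. Indeed, take $P=P_\perp$, determine $a_2$ from the second equation of \eqref{sys}, and choose the part of $R_1$ orthogonal to $A$ so that the first equation holds. For fixed $(n,a)$ the resulting velocity $\dot z\in\R^8$ is continuous in $z$.

We claim that the convex cone $\mathcal C$ generated by these velocities at $z_*$ is all of $\R^8$. Then finitely many of them generate $\R^8$ as a convex cone, the same holds at nearby $z$, and one of them satisfies $\dot z\cdot(z-z_*)<0$. The lemma follows by taking $\tau$ small.

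At $z_*$ we have $A=e_1$ and $P=R_2=e_2$. Let $c^2+s^2=1$ and $s\ne0$. For $n=(c,0,s)$ we find $w=ae_2$, and \eqref{vel} gives
\begin{equation}\label{I}
\dot z=(-ac,\,-ac,\,3-2a^2,\,1-a^2;\ 0,\,-as,\,0,\,0).
\end{equation}
For $n=(c,s,0)$ we find $w=(-s,c,0)$ and
\begin{equation}\label{II}
\dot z=(-ac,\,-1,\,2-a^2,\,1-ac;\ -as,\,0,\,0,\,0).
\end{equation}
For $n=(0,c,s)$ we find $w=(-c,as^2,-acs)$ and
\begin{equation}\label{III}
\dot z=(*,\,*,\,*,\,*;\ -ac,\,-as,\,cs,\,a^2cs).
\end{equation}
Average \eqref{I} and \eqref{II} over the sign of $s$, and write $(b,q)$, respectively $(b',q')$, for $(ac,a^2)$. Adding twice the first average to the second, we see that $\mathcal C$ contains
\[
(-2b-b',\ -2b-1,\ 8-4q-q',\ 3-2q-b';\ 0,0,0,0)
\]
whenever $q>b^2$ and $q'>b'^2$. The first four entries form an invertible affine function of $(b,q,b',q')$. It vanishes at $(-\frac12,1,1,4)$, where both inequalities hold. Hence $\mathcal C\supset\R^4\times\{0\}$.

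Now \eqref{I} and \eqref{II} show that $\mathcal C$ contains the fifth and sixth coordinate axes. By \eqref{III} it then contains $\pm(0,\dots,0,1,a^2)$ for every $a$. So $\mathcal C=\R^8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Choose $\delta\in(0,\frac12)$ so small that both lemmas apply for $|z-z_*|\le\delta$, and let
\[
O=\{|z-z_*|<\delta,\ |y|<1\}\subset\R^{12}.
\]
Say that a state \emph{returns} if a nonempty finite composition of moves takes it into $O$. If a composition does so for a given $(Z,\kappa)$, it also does so for all nearby $(Z,\kappa)$ with $\kappa\ge0$.

Let $\kappa=0$. The set $\mathcal G$ of states in $\Sigma_0$ which return or lie in $O$ is open in $\Sigma_0$. By Lemma \ref{lem:leaf}, if $Z+tV_j\in\mathcal G$ for some $t\neq0$, then $Z$ returns. Since $V_1,V_2,V_3$ span the leaf, it follows that if a leaf with $|z-z_*|\le\delta$ meets $\mathcal G$, then all of its points return. This applies to the leaves with $|z-z_*|<\delta$, because they meet $O$. By Lemma \ref{lem:base} it then applies also to those with $|z-z_*|=\delta$. Thus every point of the compact set $\overline O\cap\Sigma_0$ returns.

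The compact sets $\overline O\cap\Sigma_\kappa$ converge to $\overline O\cap\Sigma_0$ as $\kappa\to0$. By a finite covering, we can fix $\kappa>0$ such that every point of $\overline O\cap\Sigma_\kappa$ returns. We now go back to the variables $(X,Y)$.

For $Z_0\in\overline O\cap\Sigma$, take a chain $Z_{j+1}=g_{n_j,\tau_j}(Z_j)$, $0\le j<N$, with $Z_N\in O$. We have $Z_0\notin K$ and $D\ne0$ at $Z_0$. Suppose that $Z_j$ has these two properties. After an arbitrarily small change of $n_j$, we may assume that at $Z_j$
\[
n_j\cdot D\ne0,\qquad (R_1\cdot n_j,R_2\cdot n_j)\ne0 .
\]
Then $(a_1,a_2)\neq0$ by \eqref{sys}, and $Z_{j+1}$ has the same two properties as $Z_j$. So we can arrange these conditions along the whole chain, keeping $Z_N\in O$.

Going backwards along the chain, choose bounded neighbourhoods of $Z_{N-1},\dots,Z_0$ in $\Sigma$ such that the conditions hold on their closures, and each closure is mapped into the next neighbourhood, the last one into $O$. Finitely many of the neighbourhoods of initial points cover $\overline O\cap\Sigma$. The neighbourhoods belonging to the corresponding chains are the sets $W_i$.
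\end{proof}

\section{Lipschitz solutions}

The constraint $u\cdot T=0$ has to be preserved exactly; compare \cite{MS2} for convex integration under a constraint on a minor. We use two operations which respect it. One is the pull-back of $(u,T)$ by a map of the domain. The other is the addition of
\[
\Theta(s)=\curl\Big(\sum_{i,j=1}^2s_{ij}\,f_i(u)\otimes X_j\Big),
\]
where $s$ is a smooth function with values in the symmetric $2\times2$ matrices. Indeed $\dv\Theta(s)=0$, and since $u\cdot f_i(u)=0$,
\[
u\cdot\Theta(s)=-\sum_{i,j}s_{ij}\,X_i\times X_j=0 .
\]

We need one algebraic fact. Suppose that $n\cdot D\ne0$ and that $N_1,N_2\perp n$ satisfy $X_1\cdot N_2=X_2\cdot N_1$. Then there is a symmetric matrix $s$ with
\begin{equation}\label{alg}
\sum_{i,j}s_{ij}\,f_i\otimes(n\times X_j)=f_2\otimes N_1-f_1\otimes N_2 .
\end{equation}
In fact $n\times X_1$, $n\times X_2$ is a basis of $n^\perp$, so \eqref{alg} determines $s$. It is symmetric because $X_2\cdot N_1-X_1\cdot N_2=(s_{21}-s_{12})\,n\cdot D$.

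\begin{lem}\label{lem:wave}
Let $U$ be relatively open in $\Sigma$, and let $(u,T)$ be an admissible pair with state $Z(x)\in U$. Let $V$ be an $n$-direction and $I\ni0$ a compact interval such that $Z(x_0)+IV\subset U$ and $n\cdot D(x_0)\ne0$. Let $h:\R\to I$ be smooth and periodic with mean zero, and let $\eta>0$.

Then for all small $r$ and all $\chi\in C_c^\infty(B_r(x_0),[0,1])$ there are admissible pairs $(u_k,T_k)$, equal to $(u,T)$ outside $\spt\chi$, such that $u_k\to u$ uniformly, $T_k\wc T$ weakly$^*$ in $L^\infty$, and for large $k$ their states satisfy
\[
Z_k(x)\in U,\qquad |Z_k(x)-Z(x_0)-\chi(x)h(kn\cdot x)V|<\eta\qquad\text{in }B_r(x_0).
\]
\end{lem}

\begin{proof}
Write $Z(x_0)=(X,Y)$ and $V=(a_1n,a_2n,C_1,C_2)$. Since $n\cdot D\ne0$, there is $b\perp n$ with $X_i\cdot b=a_i$. Put $N_i=C_i+(Y_i\cdot n)b$. Then $N_i\perp n$. Moreover $X_1\cdot N_2-X_2\cdot N_1$ is the derivative of $X_1\cdot Y_2-X_2\cdot Y_1$ in the direction $V$, so it is zero (we may assume $I\ne\{0\}$). Let $s$ be given by \eqref{alg}, let $H$ be a periodic primitive of $h$, and define
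\[
\theta_k=k^{-1}\chi\,H(kn\cdot x),\qquad \Phi_k(x)=x+\theta_k(x)b,\qquad \tilde T_k=T+\Theta(\theta_ks),
\]
\[
u_k=u\circ\Phi_k,\qquad T_k^a=\adj(\nabla\Phi_k)\,(\tilde T_k^a\circ\Phi_k).
\]
For large $k$, $\Phi_k$ maps $B_r(x_0)$ into itself. We have $u_k\cdot T_k=0$, and $\dv T_k=0$ by the Piola identity. So the pair is admissible.

Put $t=\chi\,h(kn\cdot x)$. Since $b\perp n$, we have $n\cdot\Phi_k(x)=n\cdot x$ and
\[
\nabla\Phi_k=\mathrm{Id}+t\,bn^{\mathsf T}+O(1/k),\qquad \adj\nabla\Phi_k=\mathrm{Id}-t\,bn^{\mathsf T}+O(1/k).
\]
Also $\Theta(\theta_ks)=t\sum s_{ij}f_i\otimes(n\times X_j(x))+O(1/k)$, and the leading term consists of vector fields orthogonal to $n$. Hence no term quadratic in $t$ appears, and
\[
Z_k(x)=Z(x)+t\,V(x)+O(1/k)
\]
with a smooth function $V(x)$ independent of $k$ and $\chi$. Its value at $x_0$ has components $(X_i\cdot b)n$ and $N_i-(Y_i\cdot n)b$, so $V(x_0)=V$. This gives the convergence and the estimate. Finally $Z_k\in\Sigma$, so $Z_k\in U$ once it is close enough to the compact segment $Z(x_0)+IV$.
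\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
With the notation of Proposition \ref{prop:chain}, set
\[
U=\bigcup_i\ \bigcup_{-1<\tau<\tau_i}g_{n_i,\tau}(W_i).
\]
This set is bounded, relatively open in $\Sigma$ and disjoint from $K$.

By compactness there is $\theta\in(0,1)$, smaller than all $\tau_i$, such that $g_{n_i,\tau}(W_i)\subset\bigcup_jW_j$ for $\tau_i-\theta\le\tau\le\tau_i$. Hence each $Z\in U$ can be written as $g_{n_i,\tau}(Z')$ with $Z'\in W_i$ and $-1<\tau\le\tau_i-\theta$. The open segment
\[
\sigma_Z=\{g_{n_i,\tau'}(Z'):\ -1<\tau'<\tau_i\}
\]
lies in $U$, contains $Z$ and is parallel to an $n_i$-direction, and $n_i\cdot D\neq0$ on it. There is a constant $c>0$, independent of $Z$, such that:
\begin{itemize}
\item[(a)] $\sigma_Z$ contains $Z\pm c\,(Z-\pi_{n_i}(Z))$, and $|Z-\pi_{n_i}(Z)|\ge\dist(Z,K)$;
\item[(b)] $\sigma_Z$ contains two points whose $X$-components differ by more than $2c$.
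\end{itemize}
Here (a) follows from $\tau\le\tau_i-\theta$, and (b) from the last assertion of Proposition \ref{prop:chain}.

We next construct one admissible pair. Fix $(X,Y)\in W_1$, and let $u_0$ be a smooth map near $0$ with $u_0(0)=e_3$ and $\nabla u_0(0)=\sum f_i\otimes X_i$. The second derivatives of $u_0$ at $0$ are free. Since \eqref{sys} is nonsingular, we can choose them so that $\dv J(u_0)\ne0$ at $0$.

Consider $T_0=\Theta(s)$ with $s$ linear in $x$. The possible $Y$-components of the state at $0$ form a subspace of $\{N: X_1\cdot N_2=X_2\cdot N_1\}$. By \eqref{alg}, with $n$ parallel to $N_1\times N_2$, this subspace contains all such $N$ close to $X$. So it is the whole space, and we can make the state at $0$ equal to $(X,Y)$.

Let $\mathbb B$ be a ball about $0$, so small that the state of $(u_0,T_0)$ lies in $U$ on $\overline{\mathbb B}$. We also require that all maps with boundary value $u_0$ and gradient bounded by $\sup_U|X|$ stay in a fixed compact subset of $S^2_+$.

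Let $\mathcal X_0$ be the set of admissible pairs on $\overline{\mathbb B}$ which have states in $U$ and agree with $(u_0,T_0)$ near $\partial\mathbb B$. Let $\mathcal X$ be its closure for uniform convergence of $u$ and weak$^*$ convergence of $T$. This is a compact metrizable space. Its elements are uniformly Lipschitz in $u$ and satisfy $u\cdot T=0$ and $\dv T=0$. By mollification, the map $(u,T)\mapsto(\nabla u,T)\in L^2(\mathbb B)$ is a pointwise limit of continuous maps on $\mathcal X$. Its points of continuity are therefore residual.

We claim that $Z\in K$ a.e.\ at each point of continuity. First let $(u,T)\in\mathcal X_0$. At every $x_0\in\mathbb B$ we can apply Lemma \ref{lem:wave} with $h=\sin$ and the segment in (a), on all small balls centred at $x_0$. By Vitali's covering theorem we can do so simultaneously on finitely many disjoint balls which fill up almost all the volume of $\mathbb B$. We obtain a sequence in $\mathcal X_0$ which converges to $(u,T)$ in $\mathcal X$ and satisfies
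\begin{equation}\label{pert}
\liminf_{k\to\infty}\int_{\mathbb B}|Z_k-Z|^2\,dx\ge\frac{c^2}8\int_{\mathbb B}\dist(Z,K)^2\,dx .
\end{equation}
Now approximate a point of continuity by elements of $\mathcal X_0$, and perturb each of them as in \eqref{pert}. The approximating sequence and a diagonal sequence of perturbations both converge to this point in $\mathcal X$. Hence their states have the same strong limit $Z$ in $L^2$, and \eqref{pert} gives $\dist(Z,K)=0$ a.e. This proves the claim. It means that $T=J(u)$, so $u$ is a weak solution.

For a ball $\mathbb B'\subset\mathbb B$, let $\mathcal F(\mathbb B')$ be the set of $(u,T)\in\mathcal X$ for which the essential range of $\nabla u$ on $\mathbb B'$ has diameter at most $c$. This set is closed, because the diameter is lower semicontinuous under weak$^*$ convergence. It also has empty interior. To see this, take $(u,T)\in\mathcal X_0$ and $x_0\in\mathbb B'$. Choose a compact subsegment of $\sigma_{Z(x_0)}$ which contains the two points in (b) and has $Z(x_0)$ in its interior. Apply Lemma \ref{lem:wave} with a function $h$ which attains both ends of the corresponding interval, and with $\chi=1$ near $x_0$. The resulting pairs converge to $(u,T)$ and are not in $\mathcal F(\mathbb B')$.

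Letting $\mathbb B'$ run through a countable base, we conclude that the pairs $(u,J(u))$, with $u$ a nowhere $C^1$ weak solution, form a residual subset of $\mathcal X$. In particular they accumulate at $(u_0,T_0)$. This subset is disjoint from the dense set $\mathcal X_0$. So $\mathcal X$ has no isolated points, and the subset is uncountable.
\end{proof}

\section{Correcting the error along thin tubes}

In this section we prove Theorem \ref{thm:h}. Write $\Gamma(u)=(\nabla u,D(u))$, so that $E(u)=\|\Gamma(u)\|_{L^2}^2$. Weak convergence refers to $L^2$. It is metrizable on bounded sets, so we may pass to diagonal sequences. Recall that maps in $M$ are continuous.

\begin{lem}\label{lem:tube}
Let $u\in M$, $q\in S^2$, and let $G$ be a ball on which $|u-q|\le1$. Let $b\perp q$ be a unit vector, $j\in\{1,2,3\}$ and $0\le\beta\in C_c^\infty(G)$. There are $u_l\in M$ and divergence free $T_l\in L^1$, with $u_l-u$ and $T_l$ compactly supported in $G$, such that
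\[
\Gamma(u_l)\wc\Gamma(u),\qquad E(u_l)\to E(u)+2\int\beta\,dx,
\]
\[
\|J(u_l)-J(u)-\beta\,b\otimes e_j-T_l\|_{L^1}\to0 .
\]
Moreover, the distance from $u_l(x)$ to the shortest arc joining $u(x)$ and $q$ tends to zero uniformly in $G$.
\end{lem}

\begin{proof}
By a rotation of the domain we may assume $j=1$. Choose $\zeta\in C_c^\infty(G,[0,1])$ equal to $1$ near $\spt\beta$. A local mollification followed by $\Pi$ changes $u$ arbitrarily little in $W^{1,4}$, so we may assume that $u$ is smooth near $\spt\zeta$.

Let $\omega\in C_c^\infty((-\frac12,\frac12)^3,[0,1])$, and choose $\psi_0\in C_c^\infty((-\frac12,\frac12)^3)$ with $\nabla\psi_0=-e_1$ on $\spt\omega$. The construction depends on $\omega$ and on two lengths $h>\rho>0$. We let first $\rho\to0$, then $h\to0$, and finally $\int\omega^2\to1$.

We begin by concentrating $\beta\,b\otimes e_1$ on tubes. Let $g(x_2,x_3)$ be equal to $(h/\rho)^2$ on the squares of side $\rho$ centred at $h\mathbb Z^2$, and zero elsewhere. The gradient of the Green function of the two-torus is integrable. Hence there is a periodic field $V=(0,V_2,V_3)$, independent of $x_1$, such that $\dv V=g-1$ and the mean of $|V|$ is at most $Ch$, uniformly in $\rho$. Put
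\[
T=b\otimes\curl(\beta\,e_1\times V)=b\otimes\big(\beta(g-1)e_1+(V\cdot\nabla\beta)e_1-\partial_1\beta\,V\big).
\]
Then $\dv T=0$ and, with $C$ depending only on $\beta$,
\begin{equation}\label{mik}
\|\beta\,b\otimes e_1+T-\beta g\,b\otimes e_1\|_{L^1}\le Ch,\qquad \Big|\int\beta(g-1)\,dx\Big|\le Ch .
\end{equation}

Next we make $u$ constant on the tubes. From now on, constants may depend on everything except $\rho$. Points have zero capacity in the plane. So there are periodic Lipschitz functions $\chi(x_2,x_3)\in[0,1]$, equal to $1$ on the squares, such that in each period cell $\int|\nabla\chi|^2\to0$ and $|\spt\chi|\to0$ as $\rho\to0$. Let
\[
\tilde u=\Pi\big(u+\zeta\chi(q-u)\big),\qquad G_\rho=\{\zeta\chi\ne0\}.
\]
On $G_\rho$ the map $\tilde u$ is a fixed smooth function of $x$ and of the scalar $\chi$. Since $\nabla\chi\times\nabla\chi=0$, we get
\[
|\nabla\tilde u|+|D(\tilde u)|\le C(1+|\nabla\chi|),\qquad |J(\tilde u)|\le C(1+|\nabla\chi|^2).
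\]
Thus $|G_\rho|$, $\int_{G_\rho}|\Gamma(\tilde u)|^2$ and $\int_{G_\rho}|J(\tilde u)|$ all tend to zero.

Finally, cut the tubes $\{g\neq0\}$ into cubes of side $\rho$. For small $\rho$ we have $\tilde u=q$ on each cube which meets $\spt\beta$. On such a cube, with centre $x_0$, put $\mu=\sqrt{\beta(x_0)}\,h/\rho$ and $y=(x-x_0)/\rho$, and define
\[
\varphi=\mu\,\omega(y)\,\rho^3\dist(x_2/\rho^3,\mathbb Z),\qquad \psi=\rho\,\psi_0(y),\qquad u'=\Pi(q+\varphi\,b+\psi\,q\times b).
\]
Elsewhere let $u'=\tilde u$. On each cube $\mu=O(1/\rho)$ and $|\varphi|+|\psi|=O(\rho)$. Also $\nabla\varphi=\pm\mu\omega e_2+O(\rho)$ and $\nabla\psi=O(1)$, with $\nabla\psi=-e_1$ on $\spt\varphi$. Hence, with the same sign in both formulas,
\[
\nabla u'=\pm\mu\omega\,b\otimes e_2+O(1),\qquad D(u')=(1+O(\rho))\nabla\varphi\times\nabla\psi=\pm\mu\omega\,e_3+O(1).
\]
It follows that
\[
J(u')=\mu^2\omega^2\,b\otimes e_1+O(1/\rho),\qquad |\Gamma(u')|^2=2\mu^2\omega^2+O(1/\rho).
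\]
The cubes have total volume $O(\rho^2)$, so the remainders tend to zero in $L^1$.

The function which equals $\mu^2\omega^2$ on the cubes and zero elsewhere differs from $\beta g$ in $L^1$ by at most $(1-\int\omega^2)\int\beta g+o(1)$. Together with \eqref{mik}, this gives the statements on $E$ and $J$ for a diagonal sequence. The weak convergence holds because $u'=u$ outside $G_\rho$ and $|G_\rho|\to0$. The last statement is clear from the construction.
\end{proof}

Fix the open set $\Omega$. We call $(u,R)$ an \emph{approximate solution} if $u\in M$, $R\in L^1$ vanishes outside $\Omega$, and $\dv(J(u)+R)=0$ in $\R^3$. We no longer require $u\cdot R=0$. For a continuous function $\delta:\Omega\to(0,1]$ put
\[
\mathcal N_\delta(u,R)=\int_\Omega|R|+\frac{|u\cdot R|}{\delta}\,dx .
\]

\begin{lem}\label{lem:corr}
Let $(u,R)$ be an approximate solution with $\mathcal N_\delta(u,R)<\infty$. There are approximate solutions $(u_l,R_l)$ such that $u_l-u$ has compact support in $\Omega$, $|u_l-u|\le\delta/2$, $\Gamma(u_l)\wc\Gamma(u)$, and
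\[
\mathcal N_\delta(u_l,R_l)\to0,\qquad \limsup_{l\to\infty}E(u_l)\le E(u)+C_0\,\mathcal N_\delta(u,R),
\]
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Choose an open set $G\Subset\Omega$ such that $\Omega\setminus G$ contributes little to $\mathcal N_\delta(u,R)$. All changes will take place in $G$, where $1/\delta$ is bounded.

Approximate $R$ in $L^1(G)$ by a finite sum $\sum_i\beta_i\sum_jr_{ij}\otimes e_j$. Here $r_{ij}\in\R^3$, and the functions $\beta_i\ge0$ are smooth with compact support in disjoint small balls $G_i\subset G$. Let $p_i$ and $\delta_i$ be the values of $u$ and $\delta$ at the centre of $G_i$. We may assume that $|u-p_i|\le\delta_i/20$ and $\delta\ge\frac9{10}\delta_i$ on $G_i$.

Choose $q_i\in S^2$ at geodesic distance $\vartheta=\delta_i/4$ from $p_i$, and write
\[
r_{ij}=r'_{ij}+r''_{ij},\qquad r''_{ij}=\frac{p_i\cdot r_{ij}}{\sin^2\vartheta}\,(p_i-\cos\vartheta\,q_i).
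\]
Then $r'_{ij}\perp p_i$, $r''_{ij}\perp q_i$ and
\[
|r'_{ij}|+|r''_{ij}|\le|r_{ij}|+C\,\frac{|p_i\cdot r_{ij}|}{\delta_i}.
\]
In each $G_i$, apply Lemma \ref{lem:tube} successively to the six terms $\beta_ir'_{ij}\otimes e_j$ and $\beta_ir''_{ij}\otimes e_j$, with $q=p_i$ and $q=q_i$ respectively. Small geodesic balls are convex, so the values on $G_i$ can be kept within distance $\delta_i/3$ of $p_i$. The resulting map $u'$ therefore satisfies $|u'-u|\le\delta/2$. Up to an arbitrarily small error, the energy has increased by at most
\[
2\sum_{i,j}(|r'_{ij}|+|r''_{ij}|)\int\beta_i\,dx,
\]
which in turn is at most $C_0\,\mathcal N_\delta(u,R)$ plus an arbitrarily small error.

Let $T$ be the sum of the divergence free fields given by Lemma \ref{lem:tube}, and put $R'=R+T-J(u')+J(u)$. Then $(u',R')$ is an approximate solution. It agrees with $(u,R)$ outside $G$, and $\|R'\|_{L^1(G)}$ is as small as we wish. A diagonal sequence has the required properties.
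\end{proof}

The next lemma adds a prescribed amount of energy, and a steep peak, at almost no cost in the error.

\begin{lem}\label{lem:peak}
Let $u\in M$, $x_0\in\R^3$, $t>0$ and $0<\sigma<1$. There are $u_l\in M$, equal to $u$ outside balls shrinking to $x_0$, such that $|u_l-u|\le\sigma$,
\[
\Gamma(u_l)\wc\Gamma(u),\qquad E(u_l)\to E(u)+t,\qquad \|J(u_l)-J(u)\|_{L^1}\to0,
\]
and $|u_l(x_0)-u_l(y_l)|\ge\frac34\sigma$ for some points $y_l\to x_0$.
\end{lem}

\begin{proof}
Let $q=u(x_0)$ and $\tilde u=\Pi(u+\chi_r(q-u))$, where $\chi_r$ is a standard cut-off function between $B_r(x_0)$ and $B_{2r}(x_0)$. By Morrey's inequality,
\[
\int_{B_{2r}(x_0)}|\nabla\tilde u|^4\le C\int_{B_{2r}(x_0)}|\nabla u|^4\to0\qquad\text{as }r\to0 .
\]
There is a Lipschitz function $\varphi$ with compact support in $B_r(x_0)$ such that $|\varphi|\le\varphi(x_0)=\frac9{10}\sigma$ and $\int|\nabla\varphi|^2=t$. Indeed, a narrow cone of this height has arbitrarily small energy, and the rest is supplied by a small rapid oscillation with disjoint support.

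In $B_r(x_0)$ replace $\tilde u=q$ by $q\cos\varphi+b\sin\varphi$, where $b\perp q$ is a unit vector. There $D=0$ and $|J|=|\nabla\varphi|$, so $\int_{B_r}|J|\le(t|B_r|)^{1/2}$. Now let $r\to0$, and take $y_l\in\partial B_r(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
Let $\delta_k=10^{-k}\eps$, let $(x_k)$ be a dense sequence in $\Omega$, and put $(u_0,R_0)=(u,R)$. We construct approximate solutions $(u_k,R_k)$ such that
\begin{equation}\label{ind1}
C_0\,\mathcal N_{\delta_{k+1}}(u_k,R_k)<e-E(u_k).
\end{equation}
For $k\ge1$ we also require that $u_k-u_{k-1}$ has compact support in $\Omega$, that
\begin{equation}\label{ind2}
\begin{gathered}
|u_k-u_{k-1}|\le\delta_k,\qquad e-E(u_k)\le4^{-k},\\
\big|\langle\Gamma(u_k)-\Gamma(u_{k-1}),\Gamma(u_{k-1})\rangle_{L^2}\big|\le4^{-k},
\end{gathered}
\end{equation}
and that there is $y_k\in\Omega$ with $\eps(y_k)\le\frac{11}{10}\eps(x_k)$ and
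\begin{equation}\label{ind3}
|u_k(x_k)-u_k(y_k)|\ge\tfrac13\delta_k(x_k),\qquad k\,|x_k-y_k|^{1/k}\le\delta_k(x_k).
\end{equation}

For $k=0$, \eqref{ind1} is the hypothesis, since $u\cdot R=0$. Suppose that $(u_{k-1},R_{k-1})$ is given. Choose $\gamma\in(0,4^{-k-1})$ such that the two sides of \eqref{ind1}, at the index $k-1$, differ by more than $3\gamma$. Lemma \ref{lem:corr} with $\delta=\delta_k$ gives an approximate solution $(\bar u,\bar R)$ with $e-E(\bar u)>2\gamma$ and
\[
C_0\,\mathcal N_{\delta_{k+1}}(\bar u,\bar R)\le10\,C_0\,\mathcal N_{\delta_k}(\bar u,\bar R)<\gamma/2 .
\]
Apply Lemma \ref{lem:peak} to $\bar u$ at $x_k$, with $t=e-E(\bar u)-\gamma$ and $\sigma=\frac9{20}\delta_k(x_k)$, and subtract the change in $J$ from $\bar R$. Along the resulting sequence the energy tends to $e-\gamma$, and $\mathcal N_{\delta_{k+1}}$ tends to $\mathcal N_{\delta_{k+1}}(\bar u,\bar R)$. Going far enough in both sequences, we obtain \eqref{ind1}--\eqref{ind3}.

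By \eqref{ind2}, $u_k$ converges uniformly to a continuous map $v$, with $|v-u|\le\eps/9$ in $\Omega$ and $v=u$ elsewhere. For $k\ge2$,
\[
\|\Gamma(u_k)-\Gamma(u_{k-1})\|_{L^2}^2\le E(u_k)-E(u_{k-1})+2\cdot4^{-k}\le6\cdot4^{-k}.
\]
So $\Gamma(u_k)$ converges in $L^2$. Passing to a subsequence which converges a.e., we see that the limit is $\Gamma(v)$. Hence $E(v)=e$ and $J(u_k)\to J(v)$ in $L^1_{\rm loc}$. Since $R_k\to0$ in $L^1$, the map $v$ is a weak solution.

Also $D(u_k)\to D(v)$ in $L^1\cap L^2$, hence in $L^{3/2}$. By Section 2 all $u_k$ have Hopf degree $d$, so $v\in X_d$.

Finally, $|v-u_k|\le\delta_k/9$ in $\Omega$, and \eqref{ind3} gives
\[
|v(x_k)-v(y_k)|\ge\tfrac1{10}\delta_k(x_k)\ge\tfrac k{10}|x_k-y_k|^{1/k}.
\]
Every ball in $\Omega$ contains both $x_k$ and $y_k$ for infinitely many $k$. So $v$ is not H\"older continuous on it.
\end{proof}

\begin{rem}\label{rem:weak}
Take $u$ equal to a constant $p$, $R=0$, and let $\Omega$ be a ball. Theorem \ref{thm:h} gives nonconstant weak solutions with arbitrarily small energy, equal to $p$ outside $\Omega$ and with values in a small cap about $p$. A conformal contraction of the cap towards $p$ decreases their energy to first order. Thus, in contrast with harmonic maps into $S^2$, the conservation laws \eqref{EL} do not imply criticality under all variations in the target within the energy space.
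\end{rem}

\section{Solutions in every Hopf class via a perturbed functional}

We first produce maps which almost minimize the energy and almost solve \eqref{EL}. We use the perturbed energy of \cite{GHY}, but with a coefficient which is small only in a large ball. This prevents loss of Hopf degree at infinity, for every $d$.

\begin{lem}\label{lem:almost}
For every $d\in\mathbb Z$ there is a constant $C$ such that, for all small $\eta>0$, there are $u\in M_d$ and $R\in L^1(\R^3)$ with
\[
E(u)\le m_d+2\eta,\qquad \|R\|_{L^1}\le C\eta^{1/2},\qquad u\cdot R=0,\qquad \dv(J(u)+R)=0 .
\]
\end{lem}

\begin{proof}
Choose $u_0\in H_d$, constant outside a ball $\mathbb B$, with $E(u_0)<m_d+\eta$. Let $a(x)=1$ outside $\mathbb B$, and in $\mathbb B$ let $a$ be a constant in $(0,1)$, so small that $\int a|\nabla u_0|^4<\eta$. Consider on $M_d$ the functional
\[
E_a(w)=E(w)+\int_{\R^3}a\,|\nabla w|^4\,dx ,
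\]
and a minimizing sequence $w_k$ with $E_a(w_k)\le m_d+2\eta$. Since $E(w_k)\ge m_d$, we have $\int a|\nabla w_k|^4\le2\eta$. As $a\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cube}
\int_{\R^3}a\,|\nabla w_k|^3\,dx\le C\eta^{1/2}.
\end{equation}

A subsequence converges locally uniformly to some $u\in M$, with gradients converging weakly in $L^2\cap L^4$. By the weak continuity of minors, $D(w_k)\wc D(u)$ in $L^2$. Hence $E_a(u)\le\liminf E_a(w_k)$, and \eqref{cube} holds for $u$.

The fields $D(w_k)$ and $D(u)$ are bounded in $L^{3/2}(\R^3)$ in terms of $m_d$. By \eqref{cube}, their norms in $L^{3/2}(\R^3\setminus\mathbb B)$ are at most $C\eta^{1/3}$. Moreover $\mathcal Q(1_{\mathbb B}D(w_k))\to\mathcal Q(1_{\mathbb B}D(u))$, because the operator which defines $\mathcal Q$ is compact on $L^2(\mathbb B)$. Therefore $|Q(u)-d|\le C\eta^{1/3}$. Since $Q(u)$ is an integer, $Q(u)=d$ for small $\eta$, and $u$ minimizes $E_a$ in $M_d$.

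The variations in \eqref{var} preserve $M_d$. They give $\dv(J(u)+R)=0$ with
\[
R=2a\,|\nabla u|^2\,u\times\nabla u .
\]
Clearly $u\cdot R=0$, and the bound on $\|R\|_{L^1}$ follows from \eqref{cube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
(i) Given a framing of $L$, the Pontryagin construction yields a smooth map $u$, equal to $p$ outside a compact subset of $\mathbb B$, with $u^{-1}(-p)=L$. Adding a full twist to the framing of one component changes the Hopf degree by $1$ or $-1$, according to the sense of the twist. So we can arrange that $u\in H_d$.

Apply Theorem \ref{thm:h} with
\[
\Omega=\mathbb B\setminus L,\qquad R=-J(u),\qquad \eps=\tfrac12|u+p| .
\]
The solution $v$ equals $p$ outside $\mathbb B$ and $-p$ on $L$. In $\Omega$ it satisfies $|v+p|>\frac12|u+p|>0$.

(ii) Given $e>m_d$, choose $\eta$ in Lemma \ref{lem:almost} so small that $E(u)+C_0\|R\|_{L^1}<e$. Then apply Theorem \ref{thm:h} with $\Omega=\R^3$.
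\end{proof}

\end{document}
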